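\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{{\bf A short proof of the existence of analytic non-convex V-states}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A V-state is a vortex patch that rotates rigidly under the 2D Euler flow. Castro-L\'opez and G\'omez-Serrano showed, with computer assistance, that there is a non-convex V-state with $6$-fold symmetry and analytic boundary. We give a short proof by hand, which works for $m$-fold symmetry for every $m\geq 5$. We prescribe the maximal slope of the boundary, apply Schauder's fixed point theorem, and exclude stagnation points with the maximum principle.
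\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The equations}

The vorticity $\omega$ of an ideal incompressible fluid in the plane obeys
\begin{equation}\label{euler}
\pa_t\omega+\nabla^\perp\psi\cdot\nabla\omega=0,\qquad \psi=\frac1{2\pi}\log|\cdot|*\omega .
\end{equation}
By Yudovich's theory \cite{Yudovich}, a vorticity that starts as the indicator function of a bounded domain $D$ remains the indicator function of a moving domain. We call $D$ a \emph{V-state} if this motion is a rotation about the origin with constant angular velocity $\Omega$.

We identify $\R^2$ with $\mathbb C$ and write $\T=\R/2\pi\mathbb Z$. To a positive function $R$ on $\T$ we associate
\[
D_R:=\{re^{i\theta}:0\le r<R(\theta)\},\qquad z(\theta):=R(\theta)e^{i\theta}.
\]
For $\Omega\neq0$, the equation of V-states of this form, as written in \cite[(1.4)--(1.5)]{CG}, is
\begin{equation}\label{eqR}
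RR'=F[R],
\end{equation}
where
\begin{equation}\label{defF}
\begin{aligned}
F[R](\theta):=\frac1{4\pi\Omega}\int_0^{2\pi}\log\big(|z(\theta)-z(\phi)|^2\big)
\Big[&\cos(\theta-\phi)\big(R(\theta)R'(\phi)-R'(\theta)R(\phi)\big)\\
&+\sin(\theta-\phi)\big(R(\theta)R(\phi)+R'(\theta)R'(\phi)\big)\Big]d\phi
\end{aligned}
\end{equation}
and $|z(\theta)-z(\phi)|^2=(R(\theta)-R(\phi))^2+4R(\theta)R(\phi)\sin^2\frac{\theta-\phi}2$.

\subsection{Historical background}

The classical V-states are disks and Kirchhoff's ellipses. Deem--Zabusky \cite{DZ} computed $m$-fold symmetric families branching off the disk, and Wu--Overman--Zabusky \cite{WOZ} followed them numerically to limiting shapes with corners. The local branches were constructed by Burbea \cite{Burbea} and Hmidi--Mateu--Verdera \cite{HMV}, and Castro--C\'ordoba--G\'omez-Serrano \cite{CCG} proved that the boundaries are analytic. Hassainia--Masmoudi--Wheeler \cite{HMW} extended the branches to global curves, along which $R$ is monotone on each half period and the minimum over the boundary of the angular fluid velocity in the rotating frame tends to zero.

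Right angles play a special role in this problem. This was seen in Overman's asymptotic analysis \cite{Overman}, and Wang--Zhang--Zhou \cite{WZZ} proved that every singular point of a Lipschitz V-state is a right-angled corner. Recently Huang--Tong--Zheng \cite{HTZ} constructed V-states with such corners for all $m\geq12$. For bounds on $\Omega$ and on the shape when $m$ is large, see Park \cite{Park}.

The existence of an analytic non-convex V-state with $6$-fold symmetry is due to Castro-L\'opez--G\'omez-Serrano \cite{CG}. They perturb an explicit approximate solution, and use interval arithmetic to bound its error and to invert the linearized operator. The longest of these computations takes about $29$ hours on $64$ processors. Analyticity then comes from a bootstrap argument and the free boundary theory of Kinderlehrer--Nirenberg--Spruck \cite{KNS}. We know of no other proof of their theorem.

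\subsection{Fixed point methods}

Our model is Krasovskii's theorem \cite{Krasovskii} that there are periodic water waves with any maximal inclination strictly between $0$ and $30^\circ$. We prove its analogue for V-states, where the threshold is $45^\circ$ and the inclination is measured against circles centered at the origin.

Several ingredients come from earlier work. Fixed point arguments on monotone profiles were used for vortex patches by Huang--Tong \cite{HT} and in \cite{HTZ}, with a different map. The fact that a monotone profile gives the radial velocity a sign plays a central role in \cite{HMW,HTZ}. Adding a small positive term to avoid the trivial solution is a standard device for positive operators \cite{Krasnoselskii}. The barrier in Proposition \ref{hopf} is the usual one for Hopf's lemma at a corner, cf.\ \cite{Oddson}. Our proof of analyticity combines Angenent's parameter trick \cite{Angenent} with a splitting into low and high frequencies in the spirit of Hale--Raugel \cite{HR}.

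No theorem on V-states is used in the proof. Besides elementary analysis and the maximum principle, we need two textbook results:
\begin{enumerate}
\item \emph{Schauder's theorem} \cite[Corollary 11.2]{GT}. A continuous map from a nonempty closed convex subset of a Banach space into itself has a fixed point if its image is precompact.
\item \emph{The analytic implicit function theorem} \cite[Section 4.5]{BT}. Let $X$ be a Banach space and let $G$ be a real-analytic map from a neighborhood of $(S_0,0)\in X\times\R$ to $X$. If $G(S_0,0)=0$ and $\pa_SG(S_0,0)$ is invertible, then the zeros of $G$ near $(S_0,0)$ form the graph of a real-analytic map $\tau\mapsto S(\tau)$.
\end{enumerate}

\subsection{Main theorem, outline of the proof and plan of the paper}

We prove the following result, whose last sentence is \cite[Theorem 1.1]{CG}.

\begin{theorem}\label{main}
Let $m\geq5$ be an integer and let $0<L<1$. There are $\Omega\in\left(\frac12-\frac5{2m},\frac12\right)$ and a positive analytic solution $R$ of \eqref{eqR} which is even, $2\pi/m$-periodic, strictly decreasing on $[0,\pi/m]$, and satisfies
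\[
\max_{\T}\frac{|R'|}{R}=L .
\]
If $L>\tan(\pi/m)$, then $D_R$ is not convex. In particular, \eqref{eqR} has an analytic solution whose patch is non-convex and $6$-fold symmetric.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{existence} and Proposition \ref{unfolding} give a $C^1$ solution with the stated shape and angular velocity. It is analytic by Proposition \ref{analytic}, and the claim on convexity is Proposition \ref{nonconvex}. For the last sentence take $m=6$ and $L=3/4>1/\sqrt3=\tan(\pi/6)$.
\end{proof}

\begin{rmk}
Since $R$ has exactly $m$ maxima, the order of rotational symmetry is exactly $m$. The computation in \cite{CG} also yields numerical information that our method does not: the value $\Omega=1537/3750$, a tight enclosure of the boundary, and solutions for all nearby $\Omega$. We do not claim that our patches coincide with the one found there.
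\end{rmk}

The proof goes as follows. In Section \ref{sec:prelim} we take the slope $p=-R'/R$ as the unknown and rewrite \eqref{eqR} as $p=a/(b-\Omega)$, where $a$ and $b$ are components of the fluid velocity on the boundary. They depend compactly on $p$, and $a\geq0$ when $p\geq0$. In Section \ref{sec:fixed} we replace $a$ by $a+\eps$ and choose $\Omega$ so that the quotient has maximum exactly $L$. The set $\{0\le p\le L\}$ is then invariant by construction, and Schauder's theorem applies.

The only danger as $\eps\to0$ is that $b-\Omega$ may vanish. This is ruled out by the estimates of Section \ref{sec:estimates}. Because $L<1$, the patch contains a corner wider than a right angle at each boundary point, so the stream function grows away from that point at least like a power $\beta<2$ of the distance. Since the stream function is $C^{1,\alpha}$ for all $\alpha<1$, its gradient cannot vanish there. In Section \ref{sec:regularity} we prove analyticity, and observe that a convex $m$-fold symmetric domain has slope at most $\tan(\pi/m)$.

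\section{Preliminaries}\label{sec:prelim}

From now on $m\geq5$ and $L\in(0,1)$ are fixed, and $I:=[0,\pi/m]$.

\subsection{Function spaces and the velocity}

For $M\geq1$, let $\mathcal R_M$ be the set of Lipschitz functions on $\T$ with $M^{-1}\le R\le M$ and $|R'|\le M$. For such $R$ put
\[
\psi_R(x):=\frac1{2\pi}\int_{D_R}\log|x-y|\,dy .
\]
This function is $C^1$ in the plane and satisfies $\Delta\psi_R=1$ in $D_R$. Viewing its gradient as a complex number, we define real functions $a=a[R]$ and $b=b[R]$ on $\T$ by
\begin{equation}\label{defab}
b+ia:=\frac{\nabla\psi_R(z)}{z},\qquad\text{that is,}\qquad
a=\frac{\pa_\theta\psi_R}{r^2},\quad b=\frac{\pa_r\psi_R}{r}\quad\text{at }z(\theta).
\end{equation}

\begin{lemma}\label{compact}
Let $R,S\in\mathcal R_M$ and $0<\alpha<1$. Then
\[
\|\nabla\psi_R\|_{C^\alpha(\R^2)}\le C_{M,\alpha},\qquad
\|\nabla\psi_R-\nabla\psi_S\|_{L^\infty}\le C_M\|R-S\|_{L^\infty}^{1/2}.
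\]
Consequently, on $\mathcal R_M$ the maps $a$ and $b$ are continuous for the uniform norm and bounded in $C^{1/2}(\T)$.
\end{lemma}

\begin{proof}
We have $\nabla\psi_R(x)=\frac1{2\pi}\int_{D_R}(\bar x-\bar y)^{-1}dy$. Comparison with a disk centered at $x$ gives $\int_E|x-y|^{-s}dy\le C_s|E|^{1-s/2}$ for $0<s<2$. The uniform bounds follow by taking $s=1$ and $E=D_R$ or $E=D_R\triangle D_S$. The H\"older bound follows by taking $s=1+\alpha$, since
\[
\left|\frac1{x-y}-\frac1{x'-y}\right|\le2|x-x'|^\alpha\left(|x-y|^{-1-\alpha}+|x'-y|^{-1-\alpha}\right).
\]
The last claim is then immediate from \eqref{defab}.
\end{proof}

The divergence theorem also gives
\begin{equation}\label{contour}
\nabla\psi_R(x)=\frac i{2\pi}\int_0^{2\pi}\log|x-z(\phi)|\,z'(\phi)\,d\phi ,
\end{equation}
first for $x\notin\pa D_R$ and then for all $x$ by continuity.

\subsection{Equation for the slope}

Given $\Omega\in\R$, the stream function in the rotating frame is $\Psi:=\psi_R-\frac\Omega2|x|^2$. It satisfies
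\begin{equation}\label{Psi}
\Delta\Psi=1-2\Omega\quad\text{in }D_R,\qquad \pa_r\Psi=R\,(b-\Omega)\quad\text{on }\pa D_R .
\end{equation}

\begin{lemma}\label{equivalence}
Let $R\in\mathcal R_M$. Then $\Psi$ is constant on $\pa D_R$ if and only if
\begin{equation}\label{ode}
(b-\Omega)R'+aR=0\quad\text{a.e. on }\T .
\end{equation}
If $R\in C^1$ and $\Omega\ne0$, this is equivalent to \eqref{eqR}.
\end{lemma}

\begin{proof}
The Lipschitz function $\Psi(z(\theta))$ has derivative $R\big((b-\Omega)R'+aR\big)$, which proves the first claim. The square bracket in \eqref{defF} equals $\Re\big(i\,\overline{z'(\theta)}\,z'(\phi)\big)$. Hence \eqref{contour} gives $\Omega F[R]=\frac d{d\theta}\psi_R(z(\theta))$, and the derivative of $\Psi(z(\theta))$ is also equal to $\Omega(F[R]-RR')$.
\end{proof}

Let $P:=\{p\in L^\infty(I):0\le p\le L\}$. For $p\in P$, let $R_p$ be the even, $2\pi/m$-periodic function with
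\[
R_p(\theta):=\exp\left(-\int_0^\theta p\right),\qquad\theta\in I .
\]
Then $\log R_p$ is $L$-Lipschitz and $\frac12<e^{-\pi/m}\le R_p\le1$, so $R_p\in\mathcal R_2$. By symmetry $a[R_p]$ is odd, $b[R_p]$ is even, and both are $2\pi/m$-periodic. For $R=R_p$, equation \eqref{ode} is therefore equivalent to
\begin{equation}\label{eqp}
(b-\Omega)\,p=a\quad\text{a.e. on }I .
\end{equation}
We abbreviate $a[R_p]$ and $b[R_p]$ to $a$ and $b$ when $p$ is clear from the context.

\section{Solving the fixed point equation}\label{sec:fixed}

This section is devoted to the following theorem.

\begin{theorem}\label{existence}
There are $\Omega<\frac12$ and a continuous $p\in P$ solving \eqref{eqp} such that $b-\Omega>0$ on $I$ and $\max_Ip=L$.
\end{theorem}

We use three estimates, whose proofs in Section \ref{sec:estimates} do not depend on the present section. They hold for every $p\in P$.
\begin{itemize}
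\item Proposition \ref{positive}: there is a constant $c>0$, independent of $p$, such that
\begin{equation}\label{lower}
a(\theta)\geq c\,\sin(m\theta)\int_Ip(\phi)\sin(m\phi)\,d\phi\geq0,\qquad\theta\in I .
\end{equation}
\item Proposition \ref{hopf}: if \eqref{eqp} holds and $\Omega\ne\frac12$, then $(1-2\Omega)(b-\Omega)>0$ on $I$.
\item Proposition \ref{speed}: if \eqref{eqp} holds and $p\neq0$, then $\Omega>\frac12-\frac5{2m}$.
\end{itemize}

\subsection{The regularized problem}

For $\eps>0$ and $p\in P\cap C(I)$ define
\begin{equation}\label{defT}
\Omega_\eps[p]:=\min_I\left(b-\frac{a+\eps}L\right),\qquad
T_\eps[p]:=\frac{a+\eps}{b-\Omega_\eps[p]} .
\end{equation}

\begin{lemma}\label{schauder}
The map $T_\eps$ has a fixed point $p_\eps\in P\cap C(I)$. The corresponding $a_\eps$, $b_\eps$ and $\Omega_\eps$ satisfy
\begin{equation}\label{approx}
(b_\eps-\Omega_\eps)\,p_\eps=a_\eps+\eps,\qquad \max_I\,(b_\eps-\Omega_\eps)\geq\frac{c\pi}{2m}.
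\end{equation}
\end{lemma}

\begin{proof}
By \eqref{defT} and \eqref{lower}, $b-\Omega_\eps[p]\geq(a+\eps)/L\geq\eps/L$. Thus $0<T_\eps[p]\le L$, and $T_\eps$ maps the closed convex subset $P\cap C(I)$ of $C(I)$ into itself. By Lemma \ref{compact} and the lower bound on the denominator, $T_\eps$ is continuous and its image is bounded in $C^{1/2}(I)$, hence precompact in $C(I)$. Schauder's theorem gives a fixed point $p_\eps$, which is positive and satisfies the identity in \eqref{approx}.

Multiply this identity by $\sin(m\theta)$, integrate over $I$, and use \eqref{lower}:
\[
\max_I\,(b_\eps-\Omega_\eps)\int_Ip_\eps\sin(m\theta)\,d\theta
\geq\int_Ia_\eps\sin(m\theta)\,d\theta
\geq\frac{c\pi}{2m}\int_Ip_\eps\sin(m\theta)\,d\theta .
\]
The last integral is positive, so we may divide by it.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{existence}]
Along a sequence $\eps\to0$, the functions $p_\eps$ converge weakly-$*$ in $L^\infty(I)$ to some $p\in P$. Then $R_{p_\eps}\to R_p$ pointwise, and uniformly because these functions are equi-Lipschitz. By Lemma \ref{compact}, $a_\eps\to a$ and $b_\eps\to b$ uniformly, and so
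\begin{equation}\label{Omega}
\Omega_\eps\to\Omega:=\min_I\left(b-\frac aL\right).
\end{equation}
Passing to the limit in \eqref{approx}, we find that $(p,\Omega)$ solves \eqref{eqp} and that
\begin{equation}\label{nondeg}
\max_I\,(b-\Omega)>0 .
\end{equation}

By Lemma \ref{equivalence}, $\Psi$ is constant on $\pa D_{R_p}$. If $\Omega$ were $\frac12$, then $\Psi$ would be harmonic, hence constant, in $D_{R_p}$. By \eqref{Psi} we would have $b-\Omega\equiv0$, contrary to \eqref{nondeg}. So $\Omega\neq\frac12$, and Proposition \ref{hopf} gives $(1-2\Omega)(b-\Omega)>0$ on $I$. Together with \eqref{nondeg}, this shows that $\Omega<\frac12$ and that $b-\Omega>0$ everywhere on $I$.

It follows that $p$ agrees a.e. with the continuous function $a/(b-\Omega)$. This function is at most $L$, and equals $L$ where the minimum in \eqref{Omega} is attained.
\end{proof}

\subsection{Recovering the patch}

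\begin{proposition}\label{unfolding}
Let $(p,\Omega)$ be given by Theorem \ref{existence}. Then $\frac12-\frac5{2m}<\Omega<\frac12$, and $R=R_p$ is a $C^1$ solution of \eqref{eqR}, strictly decreasing on $I$, with $\max_\T|R'|/R=L$. Moreover, on all of $\T$,
\begin{equation}\label{solved}
b[R]-\Omega>0,\qquad R'=-\frac{R\,a[R]}{b[R]-\Omega}.
\end{equation}
\end{proposition}

\begin{proof}
By symmetry, the inequality in \eqref{solved} holds on $\T$ and the identity holds a.e. Its right-hand side is continuous and $R$ is Lipschitz, so $R\in C^1(\T)$ and the identity holds everywhere. Proposition \ref{speed} gives $\Omega>\frac12-\frac5{2m}\geq0$, so Lemma \ref{equivalence} yields \eqref{eqR}. Finally, $\max|R'|/R=\max p=L$, and \eqref{lower} shows that $a>0$, hence $R'<0$, in the interior of $I$.
\end{proof}

\section{Nonlinear estimates}\label{sec:estimates}

Throughout this section $p\in P$, $R=R_p$ and $D=D_R$.

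\subsection{Positivity of the kernel}

\begin{proposition}\label{positive}
Inequality \eqref{lower} holds with $c=e^{-2\pi}/(32\pi)$.
\end{proposition}

\begin{proof}
By \eqref{contour},
\[
\pa_\theta\psi_R(x)=\frac1{2\pi}\int_0^{2\pi}\log|x-z|\,\Re(\bar xz')\,d\phi
=\frac1{2\pi}\int_0^{2\pi}\log|x-z|\,RR'\,d\phi .
\]
The second equality holds because $RR'-\Re(\bar xz')=\frac12\frac d{d\phi}|x-z|^2$, so that the two integrands differ by the derivative of a periodic Lipschitz function.

Take $x=z(\theta)$ with $\theta\in I$, and write $X=z(\theta)^m$ and $Z=z(\phi)^m$. We fold the integral onto $I$ using the symmetries of $R$ and the identity $\prod_{k=1}^m|x-e^{2\pi ik/m}y|=|x^m-y^m|$. Since $RR'=-R^2p$ on $I$, this gives
\[
R(\theta)^2a(\theta)=\frac1{2\pi}\int_I\log\frac{|X-\bar Z|}{|X-Z|}\,R^2p\,d\phi
=\frac1{4\pi}\int_I\log\left(1+\frac{4\Im X\Im Z}{|X-Z|^2}\right)R^2p\,d\phi .
\]
Here $|X-Z|\le2$, $\Im X\geq e^{-\pi}\sin(m\theta)$ and $\Im Z\geq e^{-\pi}\sin(m\phi)$. As $\log(1+s)\geq s/2$ on $[0,1]$, the last logarithm is at least $\frac12e^{-2\pi}\sin(m\theta)\sin(m\phi)$. We conclude using $\frac12\le R\le1$.
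\end{proof}

\subsection{Absence of stagnation points}

The next proposition is where the hypothesis $L<1$ is essential.

\begin{proposition}\label{hopf}
If \eqref{eqp} holds and $\Omega\ne\frac12$, then $(1-2\Omega)(b-\Omega)>0$ on $\T$.
\end{proposition}

\begin{proof}
By Lemma \ref{equivalence}, $\Psi$ takes a constant value $\Psi_0$ on $\pa D$. The function $W:=(\Psi_0-\Psi)/(1-2\Omega)$ satisfies $-\Delta W=1$ in $D$ and vanishes on $\pa D$, so $W>0$ in $D$. Since $L<1=\cot\frac\pi4$, we can choose $\beta\in(1,2)$ with $\cot\frac\pi{2\beta}>L$. Consider the sector
\[
\Sigma:=\left\{\zeta\in\mathbb C:0<|\zeta|<1,\ |\arg\zeta|<\frac\pi{2\beta}\right\}.
\]
Fix $\theta_0\in\T$ and let $x_0=z(\theta_0)$. Every $\zeta\in\overline\Sigma\setminus\{0\}$ satisfies $\Re\zeta>L|\Im\zeta|$. As $\log R$ is $L$-Lipschitz,
\[
|x_0e^{-\zeta}|<R(\theta_0)e^{-L|\Im\zeta|}\le R(\theta_0-\Im\zeta),
\]
which says that $x_0e^{-\zeta}\in D$. Therefore $w(\zeta):=W(x_0e^{-\zeta})$ is superharmonic in $\Sigma$, continuous and nonnegative on $\overline\Sigma$, and at least some $\delta>0$ on the circular arc of $\pa\Sigma$. The harmonic function $\Re\zeta^\beta$ vanishes on the straight sides and is at most $1$ on the arc. By the maximum principle $w\geq\delta\Re\zeta^\beta$ in $\Sigma$, and in particular
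\[
w(t)\geq\delta t^\beta,\qquad0<t<1 .
\]
On the other hand, choose $\alpha\in(\beta-1,1)$. By Lemma \ref{compact}, $W$ is $C^{1,\alpha}$ near $x_0$, so \eqref{Psi} gives
\[
w(t)=R(\theta_0)^2\,\frac{b(\theta_0)-\Omega}{1-2\Omega}\,t+O(t^{1+\alpha}),\qquad t\to0^+ .
\]
Since $1+\alpha>\beta$, the coefficient of $t$ must be positive.
\end{proof}

\subsection{Lower bound for the angular velocity}

Equation \eqref{eqR} requires $\Omega\neq0$, which is ensured by the following bound.

\begin{proposition}\label{speed}
If \eqref{eqp} holds and $p\neq0$, then $\Omega>\frac12-\frac5{2m}$.
\end{proposition}

\begin{proof}
Write $\rho=R(\pi/m)=e^{-t}$, so that $0<t<\pi/m$ and $B_\rho\subset D\subset B_1$, where $B_r$ is the disk $\{|x|<r\}$. The set $E=D\setminus B_\rho$ is $m$-fold symmetric, and so for $|x|\geq\rho$
\[
\psi_R(x)=\frac{\rho^2}2\log|x|+\frac1{2\pi m}\int_E\log|x^m-y^m|\,dy .
\]
Since $\Psi$ takes the same value at the boundary points $1$ and $\rho e^{i\pi/m}$,
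\[
\frac\Omega2(1-\rho^2)=\frac{\rho^2t}2+\frac1{2\pi m}\int_E\log\frac{|1-y^m|}{|\rho^m+y^m|}\,dy .
\]
The integrand is at least $\log(|1-y^m|/2)$. This function is negative in $B_1$ and has mean $-\log2$ on each circle $|y|=r<1$. Enlarging $E$ to $B_1\setminus B_\rho$, we see that the integral is at least $-\pi(1-\rho^2)\log2$. Using $t\coth t\geq1$, we get
\[
\Omega\geq\frac t{e^{2t}-1}-\frac{\log2}m=\frac{t\coth t-t}2-\frac{\log2}m
\geq\frac12-\frac{\pi+2\log2}{2m}>\frac12-\frac5{2m}.\qedhere
\]
\end{proof}

\section{Regularity and non-convexity of the solution}\label{sec:regularity}

In this section $R$ and $\Omega$ are those of Proposition \ref{unfolding}.

\subsection{Analyticity}

We pass directly from $C^1$ to analytic. The idea is that the rotated copies of $R$ are locally determined, in an analytic way, by finitely many of their Fourier coefficients.

\begin{lemma}\label{analyticmaps}
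The maps $S\mapsto a[S]$ and $S\mapsto b[S]$ are real-analytic from $\{S\in C^1(\T):S>0\}$ to $C(\T)$.
\end{lemma}

\begin{proof}
Let
\[
Q[S](\theta,\phi):=\frac{(S(\theta)-S(\phi))^2}{|e^{i\theta}-e^{i\phi}|^2}+S(\theta)S(\phi),
\]
with the value $S'^2+S^2$ on the diagonal. This is a bounded quadratic map from $C^1(\T)$ to $C(\T^2)$, and $Q[S]>0$ when $S>0$. By \eqref{defab} and \eqref{contour},
\[
(b[S]+ia[S])(\theta)=\frac{ie^{-i\theta}}{2\pi S(\theta)}\int_0^{2\pi}
\left(\log|e^{i\theta}-e^{i\phi}|+\tfrac12\log Q[S](\theta,\phi)\right)\big(S'(\phi)+iS(\phi)\big)e^{i\phi}\,d\phi .
\]
The maps $f\mapsto\log f$ and $f\mapsto1/f$ are analytic on the positive elements of $C(\T^2)$ and $C(\T)$, as their Taylor series show. All the other operations in this formula are bounded and linear or bilinear.
\end{proof}

\begin{proposition}\label{analytic}
The function $R$ is real-analytic.
\end{proposition}

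\begin{proof}
The operator $1+\pa_\theta:C^1(\T)\to C(\T)$ is an isomorphism. Let $U$ be a ball around $R$ in $C^1(\T)$, so small that $S$ and $b[S]-\Omega$ are bounded below by a positive constant for $S\in U$. Define
\[
K:U\to C^1(\T),\qquad K(S):=(1+\pa_\theta)^{-1}\left(S-\frac{S\,a[S]}{b[S]-\Omega}\right).
\]
By \eqref{solved} and rotation invariance, the translates $R^\tau:=R(\cdot+\tau)$ are fixed points of $K$ for small $\tau$.

The map $K$ is analytic by Lemma \ref{analyticmaps}. By Lemma \ref{compact}, the expression in the large parentheses is bounded in $C^{1/2}(\T)$ for $S\in U$, so $K(U)$ is precompact. The derivative $K'(R)$ is then a compact operator, because on the unit ball it is the uniform limit as $s\to0$ of the maps $h\mapsto(K(R+sh)-K(R))/s$, which have precompact range.

Let $\sigma_N$ be the $N$-th Fej\'er mean. On $C^1(\T)$ these operators have norm at most $1$ and converge strongly to the identity, hence uniformly on compact sets. We can thus fix $N$ with $\|(1-\sigma_N)K'(R)\|<1$. Set
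\[
G(S,\tau):=S-(1-\sigma_N)K(S)-\sigma_NR^\tau .
\]
The last term is a finite linear combination of the functions $e^{ik\tau}e^{ik\theta}$, so $G$ is analytic on $U\times\R$. Moreover, $\pa_SG(R,0)=1-(1-\sigma_N)K'(R)$ is invertible, and $G(R^\tau,\tau)=0$ for small $\tau$. Since $\tau\mapsto R^\tau$ is continuous with values in $C^1(\T)$, it coincides near $\tau=0$ with the analytic map given by the implicit function theorem. Evaluating at any $\theta$, we conclude that $\tau\mapsto R(\theta+\tau)$ is analytic near $\tau=0$.
\end{proof}

\subsection{Non-convexity}

\begin{proposition}\label{nonconvex}
If $L>\tan(\pi/m)$, then $D_R$ is not convex.
\end{proposition}

\begin{proof}
Choose $\theta_0\in I$ with $R'(\theta_0)=-LR(\theta_0)$, and let $x_0=z(\theta_0)$. An outward normal at $x_0$ is $\nu=-iz'(\theta_0)=(1+iL)x_0$. By symmetry $x_1=e^{2\pi i/m}x_0$ also lies on $\pa D_R$, and
\[
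\nu\cdot(x_1-x_0)=|x_0|^2\Re\left((1-iL)(e^{2\pi i/m}-1)\right)
=|x_0|^2\sin\frac{2\pi}m\left(L-\tan\frac\pi m\right)>0 .
\]
So $x_1$ lies strictly on the outer side of the tangent line at $x_0$, which is impossible for a convex domain.
\end{proof}

\end{document}
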